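\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sect}[1]{\bigskip\noindent{\large\bf #1}\par\nobreak\medskip}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nobreak\smallskip}
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}

\centerline{\LARGE\bf Sharp Reduction of Codimension for}
\medskip
\centerline{\LARGE\bf Parallel Mean Curvature Submanifolds}
\vskip .4in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a reduction of codimension theorem for submanifolds of any dimension with parallel normalized mean curvature in any Riemannian manifold. In symmetric spaces of rank one we obtain optimal bounds, describe the pseudo-umbilic case, and show that every two-sphere with nonzero parallel mean curvature is pseudo-umbilic.
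\end{abstract}

\footnotetext{MSC 2020 -- primary: 53C42, 53C40; secondary: 53C35}

\sect{I - Introduction}

An immersion with mean curvature vector $H$ is called pseudo-umbilic when the shape operator $A_H$ is scalar at each point. By a theorem of Yau [Y], a surface with parallel $H\neq0$ in a space form is minimal in an umbilical hypersurface if it is pseudo-umbilic, and otherwise lies in a totally geodesic submanifold of dimension at most four. Chen [C] treated analytic surfaces of Euclidean space for which only $H/|H|$ is parallel. Alencar, do Carmo and Tribuzy [A-C-T] found the analogue of Yau's theorem for the product of a space form with a line.

In $\mathbb CP^n$ and $\mathbb CH^n$, Fetcu [F] proved that a surface with parallel $H\ne0$ which is not pseudo-umbilic lies in complex dimension five. Bibi, Chen, Fetcu and Oniciuc [B-C-F-O] lowered this to four for totally real surfaces. Fetcu and Rosenberg obtained real dimension eleven in cosymplectic and Sasakian space forms [F-R1], [F-R2]. For an arbitrary symmetric space, Ferreira and Tribuzy [F-T] showed that such a surface lies in a totally geodesic submanifold with tangent space $R(O^2_x)$. Here $O^2_x$ is the second osculating space, and $R(W)$ is the smallest subspace which contains $W$ and is invariant under the curvature tensor $R$.

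We extend the theorem of [F-T] to all dimensions and all ambient manifolds, under a weaker condition on $H$, and we replace $O^2_x$ by a smaller space.

Throughout, $\varphi:M\to N$ is a smooth isometric immersion of a connected manifold of dimension $m\ge2$, with second fundamental form $\alpha$. We assume that it has \emph{parallel normalized mean curvature}: $h=|H|$ has no zeros and $\nu=H/h$ is parallel in the normal bundle. Put $A=A_\nu$. For $x\in M$, let $W_x$ be the subspace of $T_{\varphi(x)}N$ spanned by
\begin{itemize}
\item $T_xM$ and the vectors $\alpha(v,v)$, where $v$ is an eigenvector of $A_x$;
\item the vectors $(\nabla^k\alpha)(v,\dots,v)$, $k\geq1$, where $v$ is an eigenvector for a \emph{multiple} eigenvalue of $A_x$.
\end{itemize}
Note that $\nu(x)\in W_x$. We call $x$ \emph{simple} if $A_x$ has $m$ distinct eigenvalues. In that case, for an eigenbasis $e_1,\dots,e_m$,
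$$W_x={\rm span}\{e_i,\ \alpha(e_i,e_i):1\le i\le m\},\qquad \dim W_x\le 2m .$$
A surface has a simple point exactly when it is not pseudo-umbilic.

\head{Theorem 1}
{\it Let $\varphi:M\to N$ have parallel normalized mean curvature and let $x$ be any point of $M$.

i) If a complete totally geodesic immersed submanifold of $N$ passes through $\varphi(x)$ and its tangent space there contains $W_x$, then it contains $\varphi(M)$.

ii) If $N$ is a symmetric space, then $d=\dim R(W_x)$ is the same for all $x\in M$, and $\varphi(M)$ lies in the $d$-dimensional totally geodesic submanifold $\exp R(W_x)$. If $x$ is simple, $R(W_x)$ is generated by $2m$ vectors.}

\medskip

For surfaces with parallel $H$, part ii) gives the submanifold of [F-T], now generated by four vectors instead of five.

In rank one the number $2m$ is optimal, and we can also settle the pseudo-umbilic alternative of [F-T]. Let $S$ be $\F P^n$ ($\varepsilon=1$) or $\F H^n$ ($\varepsilon=-1$), with sectional curvatures between $\varepsilon$ and $4\varepsilon$. Here $\F=\mathbb C,\mathbb H$ and $n\ge2$, or $\F=\mathbb O$ and $n=2$. A \emph{line} is a totally geodesic $\F P^1$ or $\F H^1$; it has constant curvature $4\varepsilon$.

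\head{Theorem 2}
{\it Let $\varphi:M\to S$ have parallel mean curvature $H\neq0$.

i) If $M$ has a simple point, $\varphi(M)$ lies in a totally geodesic $\F P^k$ or $\F H^k$ with $k\le 2m$. For every $m\ge2$ there are such immersions of $\mathbb R^m$ into $\mathbb CP^{2m}$ and into $\mathbb CH^{2m}$ which lie in no proper totally geodesic submanifold.

ii) If $\varphi$ is pseudo-umbilic, then either

\quad a) $\varphi$ is minimal in a totally umbilical hypersurface of a line; or

\quad b) $\F\neq\mathbb O$, $n\ge m+1$, the bundle $TM\oplus\mathbb RH$ is totally real, and $\varphi$ is minimal in a geodesic sphere, a horosphere, or a tube around a totally geodesic $\F H^{n-1}$.}

\medskip

For surfaces these cases are exhaustive, so this is a full counterpart of Yau's theorem. For $\mathbb CP^n$, the assertion in b) that $TM\oplus\mathbb RH$ is totally real is due to Sato (see [F], Section 5).

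Our last result concerns two-spheres with parallel $H\ne0$. Hirakawa [H] showed that there are none in $\mathbb CP^2$ or $\mathbb CH^2$. In higher complex dimension, Fetcu [F] showed that those of constant K\"ahler angle are pseudo-umbilic. No such restriction is needed.

\head{Theorem 3}
{\it The immersed two-spheres with parallel mean curvature $H\neq0$ in a symmetric space are all pseudo-umbilic if and only if the space is flat or has rank one. In $\F P^n$ and $\F H^n$, each of them is a minimal surface of a geodesic sphere.}

\sect{II - Proof of the main theorem}

The proofs in [F] and [F-T] construct a parallel subbundle along $M$. We study instead the order of contact of $M$ with a totally geodesic submanifold at one point. We rely on Aronszajn's theorem [A], in its form for systems. (Unique continuation is also used in [L-X], to globalize a reduction of codimension in spheres.)

\head{Theorem 4 (Aronszajn)}
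{\it Let $(g^{ij})$ be smooth and positive definite on a connected open set $\Omega\subset\mathbb R^m$. Let $F:\Omega\to\mathbb R^r$ be smooth, with $|g^{ij}\partial_i\partial_jF|\le C(|F|+|\partial F|)$ locally. If $F$ vanishes to infinite order at a point, then $F\equiv0$.}

\medskip

Write $D$ for the connection of $N$ and $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$. From $D_X\nu=-AX$ we get the Ricci equation
\begin{equation}\label{ricci}
\alpha(AX,Y)-\alpha(X,AY)=(R(X,Y)\nu)^\perp .
\end{equation}
As in the earlier reduction theorems, it controls the mixed part of $\alpha$.

Let $\iota:\Sigma\to N$ be a totally geodesic isometric immersion, and suppose $\iota(p)=\varphi(x)$. Choose a coordinate cube $(y^a,y^\mu)$ of $N$ in which a neighbourhood of $p$ is embedded as the slice $\{y^\mu=0\}$. Let $\Omega$ be a connected coordinate neighbourhood of $x$ mapped into this cube, and let $g_{ij}$ be the metric of $M$. For a vector field $s$ along $\varphi|_\Omega$, let $s^t=(dy^\mu(s))_\mu$ be its transversal part, and put
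$$u=(y^\mu\circ\varphi)_\mu,\qquad w=\nu^t .$$
We denote by $j^ku$ the list of partial derivatives of $u$ of orders $0,\dots,k$. The symbol $\LL(f_1,\dots,f_r)$ stands for any function whose components are linear combinations, with smooth coefficients, of the components of $f_1,\dots,f_r$.

\head{Lemma 1}
{\it On $\Omega$ we have, for all $k\ge2$,
\begin{align}
\big((\nabla^{k-2}\alpha)(\partial_{i_1},\dots,\partial_{i_k})\big)^t&=\partial_{i_1}\cdots\partial_{i_k}u+\LL(j^{k-1}u),\label{jet}\\
g^{ij}\partial_i\partial_ju&=\LL(j^1u,w),\label{trace}\\
\partial_iw&=\LL(j^1u,w),\label{wein}\\
A_i^l\,\partial_l\partial_ju-A_j^l\,\partial_l\partial_iu&=\LL(j^1u,w).\label{mixed}
\end{align}}

\head{Proof of Lemma 1:}
The slice is totally geodesic, so the Christoffel symbols $\Gamma^\mu_{ab}$ and the curvature components $R^\mu_{abc}$ vanish on it. Their compositions with $\varphi$ are therefore $\LL(u)$. Since $(\partial_i\varphi)^t=\partial_iu$, this gives
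$$(D_is)^t=\partial_is^t+\LL(j^1u,s^t),\qquad (R(\partial_i,\partial_j)\nu)^t=\LL(j^1u,w).$$
A field tangent to $M$ has transversal part $\LL(j^1u)$. Hence both formulas remain true when $D_is$ and $R(\partial_i,\partial_j)\nu$ are replaced by their components normal to $M$.

Taking $s=\partial_j\varphi$ proves \eqref{jet} for $k=2$. The general case follows by induction, taking $s=(\nabla^{k-2}\alpha)(\partial_{i_1},\dots,\partial_{i_k})$. Equations \eqref{trace}, \eqref{wein} and \eqref{mixed} are the transversal parts of $g^{ij}\alpha(\partial_i,\partial_j)=mh\nu$, of $D_i\nu=-A\partial_i$ and of \eqref{ricci}. \done

\head{Lemma 2}
{\it If $W_x\subset d\iota(T_p\Sigma)$, then $u$ and $w$ vanish to infinite order at $x$.}

\head{Proof of Lemma 2:}
Let $k$ and $l$ be the orders of vanishing of $u$ and $w$ at $x$, possibly infinite. By hypothesis $k\ge2$ and $l\ge1$. If $l<k$, the right side of \eqref{wein} has order at least $l$, while some $\partial_iw$ has order $l-1$. Thus $l\ge k$, and it suffices to show that $k=\infty$.

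Suppose $k$ is finite. Centre the coordinates at $x$ so that the $\partial_i$ form an orthonormal eigenbasis of $A_x$, with eigenvalues $\lambda_i$. Let $P\neq0$ be the homogeneous part of degree $k$ of the Taylor series of $u$. The right sides of \eqref{trace} and \eqref{mixed} have order at least $k-1$, so the terms of degree $k-2$ give
$$\sum_i\partial_i^2P=0,\qquad(\lambda_i-\lambda_j)\,\partial_i\partial_jP=0 .$$
By the second equation, no monomial of $P$ contains variables from two different eigenspaces. Hence $P=\sum_EP_E$, where $E$ runs over the eigenspaces of $A_x$ and $P_E$ depends only on the variables of $E$. By \eqref{jet},
$$k!\,P_E(v)=\big((\nabla^{k-2}\alpha)_x(v,\dots,v)\big)^t,\qquad v\in E.$$
If $k=2$ or $\dim E\ge2$, the vector in parentheses belongs to $W_x$, and so $P_E=0$. It remains to consider $k\ge3$ and $P=\sum_i c_ix_i^k$, with constant vectors $c_i$. Since $P$ is harmonic, $\sum_i c_ix_i^{k-2}=0$. All the $c_i$ then vanish, a contradiction. \done

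\head{Lemma 3}
{\it If $u$ and $w$ vanish to infinite order at some point of $\Omega$, they vanish on $\Omega$.}

\head{Proof of Lemma 3:}
Let $F=(j^1u,w)$. Equation \eqref{trace}, its first derivatives and the first derivatives of \eqref{wein} give $g^{ij}\partial_i\partial_jF=\LL(F,\partial F)$. Apply Theorem 4. \done

We can now prove Theorem 1. Let $\Sigma$ be complete and $W_x\subset d\iota(T_p\Sigma)$. Call a pair $(y,q)\in M\times\Sigma$ \emph{adapted} if $\varphi(y)=\iota(q)$ and the functions $u,w$ associated with it vanish near $y$. This does not depend on the coordinates. By Lemmas 2 and 3, $(x,p)$ is adapted.

Take a smooth path $\gamma:[0,1]\to M$ starting at $x$. Let $I$ be the set of $\tau$ such that $\varphi\circ\gamma|_{[0,\tau]}$ has a continuous lift $\sigma$ to $\Sigma$, starting at $p$, for which all the pairs $(\gamma(\tau'),\sigma(\tau'))$ are adapted. Such a lift is unique, because $\iota$ is an immersion. The set $I$ is an interval which contains $0$ and is open in $[0,1]$.

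Let $T=\sup I$. Since $\sigma$ has the same speed as $\gamma$ and $\Sigma$ is complete, $\sigma(\tau)$ has a limit $q$ as $\tau\to T$. The functions $u,w$ associated with $(\gamma(T),q)$ vanish near $\gamma(\tau)$ for $\tau<T$ close to $T$. By Lemma 3 this pair is adapted, so $T\in I$ and $I=[0,1]$. Thus every $y\in M$ belongs to an adapted pair $(y,q)$, which proves i).

In a symmetric space, $R(W_x)$ is the tangent space of a complete totally geodesic submanifold $\Sigma=\exp R(W_x)$ ([He], Chapter IV, \S7), and i) applies to it. For an adapted pair $(y,q)$, formula \eqref{jet} shows that $W_y$ lies in the $R$-invariant space $d\iota(T_q\Sigma)$. Hence $\dim R(W_y)\le\dim R(W_x)$. Exchanging $x$ and $y$ proves ii). \done

\sect{III - Spaces of rank one}

We recall some standard facts about $S=\F P^n,\F H^n$. For a unit vector $\nu\in T_pS$ we have $\nu^\perp=V_1\oplus V_4$, where $R(\cdot,\nu)\nu$ equals $\varepsilon$ on $V_1$ and $4\varepsilon$ on $V_4$. The space $\ell(\nu)=\mathbb R\nu\oplus V_4$ is tangent to a line. The unit spheres of the spaces $\ell(\nu)$ are the fibres of the Hopf fibration of the unit sphere of $T_pS$.

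There are skew endomorphisms $J_z$ of $V_1$, linear in $z\in V_4$, with $J_z^2=-|z|^2$ and
\begin{equation}\label{curv}
R(U+\xi,V+\eta)\nu=\varepsilon\,(J_\eta U-J_\xi V+2[U,V])
\end{equation}
for $U,V\in V_1$ and $\xi,\eta\in V_4$. Here $[U,V]\in V_4$ is defined by $\ip{[U,V]}{z}=\ip{J_zU}{V}$. For $\F=\mathbb C,\mathbb H$ this is the usual curvature formula, with $J_{I\nu}=-I$ for each of the complex structures $I$. For all $\F$ it follows from the curvature of Damek--Ricci spaces ([B-T-V], Section 4.1, up to the sign of $J$) and duality. Moreover:
\begin{equation}\label{jj}
\text{if }\xi\perp\eta\text{ and }U\in V_1,\text{ then }J_\xi J_\eta U=J_zU\text{ for some }z\in V_4 .
\end{equation}
This is clear for $\mathbb C$ and $\mathbb H$. For $\mathbb O$ it holds because $J_\xi J_\eta U\perp U$ and, by dimensions, $V_1=\mathbb RU\oplus J_{V_4}U$ when $U\ne0$.

Let $\Pi\subset\nu^\perp$ be a plane. The squared length of the $V_4$-component is a quadratic form on $\Pi$. Diagonalizing it, we get an orthonormal basis $X=U+\xi$, $Y=V+\eta$ with $\xi\perp\eta$ and $s=|\xi|\ge t=|\eta|$. Then $U\perp V$ and $|U|^2=1-s^2\le|V|^2=1-t^2$. Put
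$$\delta=s^2-t^2,\qquad B=\varepsilon R(X,Y)\nu,\qquad\beta=|B^\perp|,$$
where $B^\perp$ is the component of $B$ orthogonal to $\Pi$.

\head{Lemma 4}
{\it i) If $B=0$, then either $\Pi\subset V_4$, or $\Pi\subset V_1$ and $[U,V]=0$.

ii) For each $C>0$ there is $\delta_0>0$ such that no pair $(\nu,\Pi)$ satisfies both $0<\delta<\delta_0$ and $\beta\le C\delta$.}

\head{Proof of Lemma 4:}
Let $B_1=J_\eta U-J_\xi V$, $a=\ip{J_\xi U}{V}$ and $b=\ip{J_\eta U}{V}$. By \eqref{curv},
\begin{equation}\label{ab}
\ip BU=a,\quad\ip BV=b,\quad\ip BX=3a,\quad\ip BY=3b .
\end{equation}
Since $\delta=s^2|V|^2-t^2|U|^2=|J_\xi V|^2-|J_\eta U|^2$, we have
\begin{equation}\label{first}
\delta\le|B|\,(s|V|+t|U|).
\end{equation}
We claim that also
\begin{equation}\label{second}
t^2|U|^2\le\beta^2+\beta .
\end{equation}
We may assume $t|U|\neq0$. Take $z$ as in \eqref{jj}. From $\ip{J_zU}{J_{z'}U}=\ip{z}{z'}|U|^2$ and $J_\xi J_\eta=-J_\eta J_\xi$ we get $z\perp\xi,\eta$ and $|z|=st\le1$. Thus $z\perp\Pi$, and
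$$-2\ip{J_\eta U}{J_\xi V}=2\ip{J_zU}{V}=\ip Bz\ge-\beta .$$
Therefore $|B_1|^2\ge t^2|U|^2+s^2|V|^2-\beta$.

On the other hand, $J_\xi U$ and $J_\eta U$ are orthogonal and have length at most $s|U|$, so $a^2+b^2\le s^2|U|^2|V|^2$. The projection of $B_1$ on ${\rm span}\{U,V\}$ thus has squared length
$$a^2/|U|^2+b^2/|V|^2\le s^2|V|^2.$$
The rest of $B_1$ is the projection of $B$ on $V_1\cap\{U,V\}^\perp\subset\Pi^\perp$, so its length is at most $\beta$. Hence $|B_1|^2\le s^2|V|^2+\beta^2$, and \eqref{second} follows.

If $B=0$, then \eqref{first} and \eqref{second} give $s=t$, $|U|=|V|$ and $t|U|=0$. So $U=V=0$ or $\xi=\eta=0$, and i) follows from \eqref{curv}.

If ii) fails, there is a sequence of pairs with $\delta>0$, $\delta\to0$ and $\beta\le C\delta$. By \eqref{second}, $t|U|\to0$, and then $s^2|V|^2=\delta+t^2|U|^2\to0$. Both $|U|^2(1-|U|^2)$ and $|V|^2(1-|V|^2)$ are at most $s^2|V|^2$. Hence $1-3|U|^2$ and $1-3|V|^2$ are eventually bounded away from zero. By \eqref{ab}, $B=3aX+3bY+B^\perp$ and
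$$\ip{B^\perp}{U}=a(1-3|U|^2),\qquad\ip{B^\perp}{V}=b(1-3|V|^2).$$
So $|B|\le C'\beta\le CC'\delta$ for a constant $C'$. Dividing \eqref{first} by $\delta$ gives $1\le CC'(s|V|+t|U|)\to0$, which is absurd. \done

For $\F=\mathbb C,\mathbb H$ we use the Hermitian form $(f,f')=\varepsilon\bar f_0f'_0+\sum_{j\ne0}\bar f_jf'_j$ on $\F^{n+1}$. The space $S$ is the quotient of $\{(f,f)=\varepsilon\}$ by the unit scalars, and its tangent space at $[f]$ is identified with $f^\perp$. Along a horizontal curve, $D$ is the ordinary derivative followed by projection on $f^\perp$.

\head{Proof of Theorem 2:}
i) For $\F=\mathbb O$ there is nothing to prove. Otherwise, the $\F$-span of $W_x$ at a simple point has $\F$-dimension $k\le2m$ and is tangent to a totally geodesic $\F P^k$ or $\F H^k$. Apply Theorem 1.

The examples are built from exponentials, like the flat minimal surfaces of [K]. Fix distinct positive numbers $d_1,\dots,d_m$ with $\sum1/d_l<1$. For $b\in\mathbb R^m$, consider the following equations in $\mu=(\mu^1,\dots,\mu^m)\in\mathbb R^m$:
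\begin{equation}\label{mu}
(d_l-|\mu|^2)\mu^l=b_l,\qquad l=1,\dots,m .
\end{equation}
For $b=0$ they have the solutions $\mu_0=0$ and $\mu_{\pm l}=\pm\sqrt{d_l}\,e_l$. The Jacobian is diagonal at these points. Its entries are the $d_k$ at $\mu_0$, and $-2d_l$ and $d_k-d_l$ ($k\neq l$) at $\mu_{\pm l}$. So for small $b$ they continue to $2m+1$ distinct solutions $\mu_j$.

Determine $2m+1$ numbers $\rho_j$ by the linear system
$$\sum_j\rho_j=\varepsilon,\qquad\sum_j\rho_j\mu_j^l=0,\qquad\sum_j\rho_j(\mu_j^l)^2=1\qquad(l=1,\dots,m).$$
For $b=0$ its unique solution is $\rho_{\pm l}=1/(2d_l)$, $\rho_0=\varepsilon-\sum1/d_l$. We can therefore fix a small $b\ne0$ for which it has a solution with $\varepsilon\rho_0>0$ and $\rho_j>0$ for $j\ne0$. Solutions of \eqref{mu} satisfy $(d_l-d_k)\mu^l\mu^k=b_l\mu^k-b_k\mu^l$, and so $\sum_j\rho_j\mu_j^l\mu_j^k=0$ for $k\ne l$. Consequently the map $f:\mathbb R^m\to\mathbb C^{2m+1}$ given by
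$$f_j(x)=\sqrt{|\rho_j|}\;e^{i\ip{\mu_j}{x}}$$
satisfies $(f,f)=\varepsilon$, $(f,\partial_lf)=0$ and $(\partial_kf,\partial_lf)=\delta_{kl}$. It is a horizontal lift of an isometric immersion $\varphi$, whose mean curvature vector is $H=\frac1m\Delta f+\varepsilon f$. By \eqref{mu},
$$\partial_lH=\Big(\varepsilon-\frac{d_l}m\Big)\partial_lf+\frac{ib_l}m\,f .$$
Thus $H$ is parallel and $A_H$ has the distinct eigenvalues $d_l/m-\varepsilon$. In particular $H\neq0$.

A proper totally geodesic submanifold of $\mathbb CP^{2m}$ or $\mathbb CH^{2m}$ lies in a complex hyperplane or is totally real. The functions $f_j$ are linearly independent, so the image of $\varphi$ lies in no hyperplane. Also $(\partial_lf,H)=-(f,\partial_lH)=-i\varepsilon b_l/m$ is not real for some $l$, so the image lies in no totally real totally geodesic submanifold.

\medskip

ii) Now $D_X\nu=-hX$ with $h$ constant, so $R(X,Y)\nu=0$ for all tangent $X,Y$. By Lemma 4, each $T_xM$ is contained in $V_1\cup V_4$, hence in one of these two spaces. As $M$ is connected, the same alternative holds at all points.

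Suppose $TM\subset V_4$. Along a curve in $M$, identify the tangent spaces of $S$ by parallel transport, which preserves $R$. Then $\nu$ becomes a curve in a fixed unit sphere, tangent to the Hopf fibres, and so it stays in one fibre. Thus the bundle $\ell(\nu)$ is parallel. It contains $TM$, hence also $W_x$, and by Theorem 1 the image lies in a line. In a space of constant curvature, a pseudo-umbilic submanifold with parallel $H\neq0$ is minimal in an umbilical hypersurface with normal $\nu$ and principal curvature $h$. This is classical, and it also follows from the computation below with $\F=\mathbb R$, after rescaling. We obtain a).

Suppose $TM\subset V_1$. Then $[TM,TM]=0$ by Lemma 4. This is impossible for $\F=\mathbb O$, where $V_1=\mathbb RU\oplus J_{V_4}U$. For $\F=\mathbb C,\mathbb H$ it says that $TM\oplus\mathbb R\nu$ is totally real, so $n\ge m+1$. Let $f$ be a horizontal lift of a curve in $M$. Then $(f,\nu')=-(f',\nu)=0$, and therefore $\nu'=-hf'$. Since $M$ is connected, there is a fixed $c\in\F^{n+1}$ such that each point of $M$ has a representative $f$ with
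\begin{equation}\label{centre}
c=\nu+hf,\qquad(c,c)=1+\varepsilon h^2,\qquad(c,f)=\varepsilon h .
\end{equation}
So $\varphi(M)$ lies in the level set $|(c,f)|=h$. This is a geodesic sphere if $\varepsilon=1$ or $h>1$. For $\varepsilon=-1$, it is a horosphere if $h=1$, and a tube around the hyperplane $c^\perp$ if $h<1$. Along $M$ the gradient of $|(c,f)|^2$ is $2\varepsilon h\nu$. Hence $H$ is normal to the level set, and $\varphi$ is minimal in it. \done

\sect{IV - Spheres}

Let $M$ be a surface and $Z=\partial/\partial z$ for a conformal coordinate $z$. We extend all tensors complex multilinearly. The next lemma gives a single formula for the differentials of Hopf, [A-R], [A-C-T], [F] and [F-R1]. For three-dimensional symmetric spaces see also [R-R].

\head{Lemma 5}
{\it On a surface with parallel mean curvature $H\ne0$ in any symmetric space, the quadratic differential
$$Q=\big(2h\ip{AZ}{Z}+\ip{R(Z,\nu)\nu}{Z}\big)\,dz^2$$
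is holomorphic.}

\head{Proof of Lemma 5:}
Put $\lambda=\ip Z{\bar Z}$. We have $D_{\bar Z}Z=D_Z\bar Z=\lambda h\nu$, $\ip{D_ZZ}Z=0$ and $\ip{D_ZZ}{\bar Z}=\lambda_z$. Also $D_{\bar Z}\nu+h\bar Z$ is a multiple of $Z$. Since $\ip{AZ}Z=\ip{D_ZZ}\nu$,
$$\bar Z\ip{AZ}Z=\ip{R(\bar Z,Z)Z}\nu+\ip{D_Z(\lambda h\nu)}\nu-h\lambda_z=\ip{R(\bar Z,Z)Z}\nu .$$
Using $DR=0$ and the symmetries of $R$,
$$\bar Z\ip{R(Z,\nu)\nu}Z=2\ip{R(Z,D_{\bar Z}\nu)\nu}Z=-2h\ip{R(\bar Z,Z)Z}\nu .$$
The two contributions to $\bar\partial Q$ cancel. \done

\head{Proof of Theorem 3:}
On a sphere $Q=0$. In constant curvature this reads $\ip{AZ}Z=0$, so the sphere is pseudo-umbilic. For the other spaces of rank one we lift the sphere to the universal cover, which is some $\F P^n$ or $\F H^n$.

Use the notation of Lemma 4 with $\Pi=T_xM$. The function $\delta$ is the difference of the eigenvalues of a smooth quadratic form on $M$, so it is continuous. It has a zero, since the sphere carries no line field. A tangent vector $v$ with $V_4$-component $v_4$ satisfies $\ip{R(v,\nu)\nu}v=\varepsilon|v|^2+3\varepsilon|v_4|^2$. So $Q=0$ says that $2h\ip{Av}v+3\varepsilon|v_4|^2$ is a multiple of the metric. Hence $X$ and $Y$ are eigenvectors of $A$, with eigenvalues differing by $3\delta/(2h)$. By \eqref{ricci} and compactness,
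$$\beta=\frac{3\delta}{2h}\,|\alpha(X,Y)|\le C\delta\quad\text{on }M .$$
By Lemma 4, $\delta$ omits an interval $(0,\delta_0)$. As $M$ is connected, $\delta\equiv0$, and $\varphi$ is pseudo-umbilic.

Now apply Theorem 2 ii). If $\varepsilon=-1$, we compare $M$, at a point farthest from a fixed origin, with the geodesic sphere touching it there. This gives $h>1$ in case b) and, working inside the line, $h>2$ in case a). So for either sign of $\varepsilon$ the hypersurface is a geodesic sphere of $S$ or of a line. In the latter case $\nu$ is also normal to the geodesic sphere of $S$ with the same centre and radius, and $\varphi$ is minimal in that sphere too.

Finally, take a non-flat symmetric space of rank at least two and one of its restricted roots. The vector dual to the root, a vector of its root space in the tangent space, and a nonzero vector of its kernel span an $R$-invariant subspace. This subspace gives a totally geodesic immersion of $E^2(\kappa)\times\mathbb R$, where $E^2(\kappa)$ is the simply connected surface of some constant curvature $\kappa\ne0$. This product contains rotational spheres of nonzero constant mean curvature (see [A-R]), and they have parallel $H$ in the ambient space.

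Suppose one of them were pseudo-umbilic. Then $Q=0$ would give $0=\ip{R(Z,\nu)\nu}Z=\kappa\,\omega(Z,\nu)^2$, where $\omega$ is the area form of $E^2(\kappa)$. So $\nu$ would be everywhere vertical and the sphere would be totally geodesic, contrary to $H\ne0$. \done

\sect{V - Remarks}

\noindent{\bf 1 -}
No bound on the codimension exists for any other list of multiplicities $m_1,\dots,m_r$ of the eigenvalues of $A$. A product of minimal submanifolds $M_i^{m_i}$ of Euclidean spheres of radii $r_i$ has parallel mean curvature, and $A_H=m_i/(mr_i^2)$ on $TM_i$. Choose the radii so that these numbers differ. If $m_1\ge2$, the immersions of $S^{m_1}$ by spherical harmonics give arbitrarily large substantial codimension. So the higher derivatives in the definition of $W_x$ are needed. For pseudo-umbilic immersions in higher rank, Theorem 1 gives no bound, and we do not classify them.

\bigskip\noindent{\bf 2 -}
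Theorem 1 i) applies to a product of totally geodesic submanifolds, each tangent to the projection of $W_x$ on one factor. This gives:

\head{Corollary 1}
{\it Let $\varphi:M\to S_1\times\dots\times S_r$ have parallel normalized mean curvature and a simple point, where each $S_i$ is a simply connected real, complex or quaternionic space form. Then $\varphi(M)\subset S_1'\times\dots\times S_r'$, where $S_i'\subset S_i$ is totally geodesic and has real, complex or quaternionic dimension at most $2m$, respectively.}

\medskip

For surfaces in $\mathbb CP^n\times\mathbb R$ and $\mathbb CH^n\times\mathbb R$, the dimension $11$ of [F-R1] thus becomes $9$.

\bigskip\noindent{\bf 3 -}
A complete simply connected Sasakian space form is in general not symmetric. At a simple point, $W_x$, its image under the structure tensor, and the Reeb vector span a space of dimension at most $4m+1$. This is the fixed space of an element of the isotropy group $U(n)$, so it is tangent to a complete totally geodesic submanifold. By Theorem 1 i), that submanifold contains $\varphi(M)$. For surfaces, the dimension $11$ of [F-R2] also becomes $9$.

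\bigskip\noindent{\bf 4 -}
Theorem 3 yields all spheres with parallel $H\neq0$ in $\mathbb CP^n$. Case a) cannot occur, since $\dim V_4=1$. So the sphere is totally real and has a global horizontal lift $f$. By \eqref{centre}, after a unitary transformation,
$$f=(\cos r,\ \sin r\cdot g),\qquad h=\cot r,$$
where $g:S^2\to S^{2n-1}$ is minimal and horizontal for the Hopf fibration. Conversely, for any such $g$ and $0<r<\pi/2$ one finds $H=\cot r\,(\sin r,-\cos r\cdot g)$, which is parallel. The same holds in $\mathbb CH^n$ with hyperbolic functions. For $n=2$ there is no such $g$, and we recover Hirakawa's theorem.

\end{document}
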